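\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Sign changes below the square root]{Sign changes of the Liouville function in all intervals of length $o(\sqrt{x})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be the Liouville function. Matom\"aki and Radziwi{\l}{\l} proved that, for some constant $C$, the function $\lambda$ changes sign in $[x,x+C\sqrt x]$ for every large $x$. We pass the square root barrier in this problem by showing that $\lambda$ changes sign in $[x,x+\sqrt x/(\log x)^{\kappa}]$ for every large $x$, whenever $\kappa<1/12$. The same holds for every non-trivial completely multiplicative function with values $\pm1$. It follows that these intervals contain distinct integers whose product is twice a square. The main step is to show that, for almost all $N$ slightly larger than $\sqrt x$, the number $(N+1)/N$ is a product of quotients of integers from the interval.
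\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the length of the longest interval near $x$ on which the Liouville function $\lambda(n)=(-1)^{\Omega(n)}$ can be constant. For a random sequence of signs this length would be $O(\log x)$, and one certainly expects the following.

\begin{conjecture}\label{conj}
For every $\theta>0$ and all sufficiently large $x$, the function $\lambda$ takes both signs in $[x,x+x^\theta]$.
\end{conjecture}

For $\theta>0.55$ this follows from the theorem of Matom\"aki and Ter\"av\"ainen \cite{mt} on cancellation of the M\"obius function in all short intervals; see \cite{mpptw} for more recent work on that problem. The Riemann hypothesis gives cancellation for every $\theta>1/2$. If one asks only for a sign change, the best result known to us is the following \cite[Corollary 5]{mr}.

\begin{theorem}[Matom\"aki--Radziwi{\l}{\l}]\label{old}
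There is a constant $C$ such that $\lambda$ takes both signs in $[x,x+C\sqrt x]$ for all sufficiently large $x$.
\end{theorem}

As far as we know, it has remained open, even on the Riemann hypothesis, whether $C$ may be taken arbitrarily small. We show that it may.

\begin{theorem}[Sign changes below the square root]\label{main}
Let $0<\kappa<1/12$, let $0<\eps<1/2$, and let $m\geq2$ be an integer. Suppose that $x$ is sufficiently large in terms of $\kappa,\eps,m$. Then every completely multiplicative function $f\colon\N\to\{-1,+1\}$ with $f(m)=-1$ takes each of the values $+1$ and $-1$ at least $x^{1/2-\eps}$ times in the interval
\begin{equation}\label{interval}
\left[x,\ x+\frac{\sqrt x}{(\log x)^\kappa}\right].
\end{equation}
In particular this holds for $f=\lambda$.
\end{theorem}

There are two reasons why $\sqrt x$ is a barrier. The proof of Theorem \ref{old} counts products $ab$ in the interval with $a,b\asymp\sqrt x$. When $C$ is large, each $a$ comes with many consecutive values of $b$, and one can use information about $\lambda$ in almost all short intervals. When the length is $o(\sqrt x)$, almost no $a$ comes with even one $b$.

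The second reason is that a new obstruction appears. For integers $x$ and $s=o(\sqrt x)$ we have
\[
x\log(x+s)=x\log x+s+o(1).
\]
Thus the completely multiplicative function $n\mapsto n^{2\pi i x}$ is almost constant on an interval of length $o(\sqrt x)$ around $x$, although it oscillates on typical short intervals near $\sqrt x$. At $N$ and $N+j$ this function has almost the same value only when $jx/N$ is close to an integer. Our argument has to respect this. Assuming that $f$ is constant on the interval, we first prove that $f(N)=f(N+j)$ for almost all such ``resonant'' pairs $(N,j)$. We then use the exactness of these equalities to chain many of them together, and find that $f$ is constant on almost all short intervals at a scale slightly above $\sqrt x$. This contradicts the main theorem of \cite{mr}.

Since Theorem \ref{main} is uniform in $f$, it has a dual form. Granville and Selfridge \cite{gs} proved Kaplansky's conjecture that between any two consecutive positive squares there are distinct integers whose product is twice a square. Their argument works in intervals of length a constant multiple of $\sqrt x$. For large $x$ we can shorten the interval.

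\begin{corollary}[Products modulo squares]\label{kap}
Let $0<\kappa<1/12$ and let $m\geq2$ be squarefree. For all sufficiently large $x$, the interval \eqref{interval} contains distinct integers whose product is $m$ times a square.
\end{corollary}

\begin{proof}
Regard the positive rationals modulo squares as a vector space over $\mathbb F_2$. If $m$ were outside the span of the integers in \eqref{interval}, some linear functional would vanish on these integers but not on $m$. This gives a completely multiplicative $f\colon\N\to\{-1,+1\}$ with $f(m)=-1$ which equals $+1$ on \eqref{interval}, contrary to Theorem \ref{main}.
\end{proof}

\begin{remark}
We do not prove Conjecture \ref{conj} for any $\theta<1/2$. Nor do we obtain cancellation in the sum of $\lambda$ over \eqref{interval}, or treat functions with zeros such as the M\"obius function.
\end{remark}

\begin{remark}
The technique of contradicting \cite{mr} by showing, with the second moment method, that multiplicative relations connect nearby integers is due to Matom\"aki, Radziwi{\l}{\l} and Tao \cite{mrt}. To the best of our recollection, an identity joining $N$ to $N+j$ through a divisor of each, related to the one in Lemma \ref{identity}, is used in \cite{oai}. No result from either paper is needed below.
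\end{remark}

\section{A connectivity statement}\label{conn-sec}

We fix $0<\kappa<1/12$ and $0<\eps<1/2$, and let $x$ tend to infinity. Implied constants and the rates in the notation $o(\cdot)$ may depend on $\kappa$ and $\eps$, but on nothing else. Put
\[
L:=\log x,\qquad K:=L^\kappa,\qquad h:=\frac{\sqrt x}{K},\qquad I:=(x-h,x+h),
\]
and
\[
J:=\lceil K^2\log L\rceil,\qquad X:=100JK\sqrt x,\qquad \eta:=\frac1{1000JK^2}.
\]
These parameters satisfy
\begin{equation}\label{params}
\frac{Jx}{X}=\frac h{100},\qquad \eta X=\frac h{10},\qquad \frac{2Jx}{X^2}=\frac\eta5.
\end{equation}

Let $\mathcal A$ be a set consisting of all but at most $x^{1/2-\eps}$ of the integers in $I$. Let $\Gamma$ be the subgroup of $\Q^\times$ generated by the quotients $n/n'$ with $n,n'\in\mathcal A$. For positive integers $N,N'$ we write $N\sim N'$ if $N'/N\in\Gamma$. Theorem \ref{main} will be deduced from the following statement, in which no multiplicative function appears.

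\begin{theorem}[Connectivity]\label{conn}
For all but $o(X)$ integers $N\in[X,2X]$, we have
\[
N\sim N+1\sim\dots\sim N+J.
\]
\end{theorem}

The deduction uses the following consequence of \cite[Theorem 1]{mr}.

\begin{theorem}[Multiplicative functions in almost all short intervals]\label{short}
For every $\delta>0$ there is an $H_0$ with the following property. If $H_0\leq H\leq Y$ and $f\colon\N\to[-1,1]$ is multiplicative, then
\[
\Big|\frac1H\sum_{N\leq n\leq N+H}f(n)-\frac1Y\sum_{Y\leq n\leq2Y}f(n)\Big|\leq\delta
\]
for all but at most $\delta Y$ integers $N\in[Y,2Y]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{conn}]
After increasing $\kappa$ slightly and moving $x$ to the midpoint of \eqref{interval}, it is enough to prove the theorem with $I$ in place of \eqref{interval}. Suppose that $f$ takes one of the two values fewer than $x^{1/2-\eps}$ times in $I$, and let $\mathcal A$ be the set of integers in $I$ at which it takes the other value. Extended to the positive rationals, $f$ is trivial on $\Gamma$. By Theorem \ref{conn}, $f$ is constant on $[N,N+J]$ for all but $o(X)$ integers $N\in[X,2X]$.

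Apply Theorem \ref{short} with $H=J$, $Y=X$ and $\delta=1/(10m^2)$. For large $x$, some $N$ avoids both exceptional sets, so
\[
\Big|\sum_{X\leq n\leq2X}f(n)\Big|\geq(1-\delta)X.
\]
Hence $f$ takes one of its values at most $X/(20m^2)+O(1)$ times in $[X,2X]$.

On the other hand, $f(m)=-1$ and $f(m^2)=1$, so $f(a)\neq f(a+1)$ for some $2\leq a<m^2$. There are at least $X/(3a)-1$ integers $n$ for which $an$ and $(a+1)n$ both lie in $[X,2X]$, and $f$ has opposite signs at these two points. Each integer lies in at most two such pairs. So each value is taken at least $X/(6m^2)-1$ times in $[X,2X]$, a contradiction.
\end{proof}

The rest of the paper proves Theorem \ref{conn}. We set
\[
U:=\exp(L/\log L)=x^{o(1)}.
\]
Two standard tools will be needed. The first is the fundamental lemma of sieve theory \cite[Theorem 2.5]{hr}, in the following form.

\begin{lemma}\label{sieve}
Let $\mathcal P$ be a set of primes not exceeding $w$, where $w\geq2$. From $S$ consecutive integers, remove one residue class modulo each $p\in\mathcal P$. As $\log S/\log w\to\infty$, the number of integers left is asymptotic to $S\prod_{p\in\mathcal P}(1-1/p)$, uniformly in all other data.
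\end{lemma}

The second is an equidistribution estimate, whose short proof is given in Section \ref{equi-sec}.

\begin{lemma}\label{equi}
Let $a,d$ be integers with $1\leq d\leq U^2$, let $U^{-5}\leq\alpha\leq1$, and let $\mathcal I$ be an arc of $\R/\Z$. The number of integers $N\in[X,3X]$ with $N\equiv a\pmod d$ and $\alpha x/N\bmod1\in\mathcal I$ is
\[
\frac{2X}{d}\,|\mathcal I|+O(x^{2/5}).
\]
\end{lemma}

\section{Two reductions}\label{red-sec}

For integers $N\in[X,3X]$ and $1\leq j\leq J$, put
\[
\Theta_j(N):=\left\lfloor\frac{jx}N+\frac12\right\rfloor.
\]

\begin{definition}
The pair $(N,j)$ is \emph{resonant} if $|x/N-\Theta/j|\leq\eta$ for some integer $\Theta$. As $\eta J<1/2$, this integer must be $\Theta_j(N)$.
\end{definition}

We first reduce Theorem \ref{conn} to a statement about resonant pairs.

\begin{proposition}\label{res}
We have $N\sim N+j$ for all but $o(X/J)$ resonant pairs $(N,j)$.
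\end{proposition}

\begin{proof}[Proof of Theorem \ref{conn} assuming Proposition \ref{res}]
Let $N_0\in[X,2X]$ be an integer. After discarding $o(X)$ values of $N_0$, we may assume that $N\sim N+j$ for every resonant pair $(N,j)$ with $N_0\leq N\leq N_0+2J$.

Let $p/q\leq x/N_0<p'/q'$ be consecutive terms in the sequence of reduced fractions with denominator at most $J$. By the basic properties of Farey fractions,
\[
(q,q')=1,\qquad J<q+q'\leq2J,\qquad \frac{p'}{q'}-\frac pq=\frac1{qq'}\leq\frac2{J\min(q,q')}.
\]
If $\min(q,q')<4000K^2$, then $kx/N_0$ is within $2/J$ of an integer for some $1\leq k<4000K^2$. This confines $x/N_0\bmod 1$ to $O(K^4)$ arcs of total length $O(K^2/J)=o(1)$. By Lemma \ref{equi} it happens for only $o(X)$ values of $N_0$, which we also discard.

Now $p/q$ and $p'/q'$ are both within $\eta/2$ of $x/N_0$. By \eqref{params}, we have $|x/N-x/N_0|\leq\eta/5$ for $N_0\leq N\leq N_0+2J$. For all these $N$ the pairs $(N,q)$ and $(N,q')$ are therefore resonant, and so
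\begin{equation}\label{periods}
N\sim N+q\qquad\text{and}\qquad N\sim N+q'.
\end{equation}

We finish with the periodicity argument of Fine and Wilf \cite{fw}. Identify $\{N_0,\dots,N_0+q+q'-1\}$ with $\Z/(q+q')\Z$. Adding $q$ in this group amounts either to adding $q$ or to subtracting $q'$ in the integers. By \eqref{periods}, it preserves the equivalence class. Since $q$ generates the group, all these integers are equivalent, and they include $N_0,\dots,N_0+J$.
\end{proof}

To prove Proposition \ref{res}, we will write $(N+j)/N$ as a product of just two quotients of integers from $I$. The next definition lists the data that produce such a representation.

\begin{definition}[Links]\label{link-def}
Let $N\in[X,3X]$ and $1\leq j\leq J$ be integers, and let $\Theta=\Theta_j(N)$. A \emph{link} for $(N,j)$ is a tuple $(u,v,t,\ell,\ell',c)$ of positive integers with $u,v\leq U$ such that
\begin{gather}
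u\mid N,\qquad v\mid N+j,\qquad u\ell+v\ell'=cj,\label{link1}\\
cj\mid u\Theta-t\ell',\qquad cj\mid v\Theta+t\ell,\label{link2}\\
t\ell\leq\eta jv,\qquad t\ell'\leq\eta ju.\label{link3}
\end{gather}
We do not require $(N,j)$ to be resonant.
\end{definition}

\begin{lemma}\label{identity}
Suppose that $(N,j)$ is resonant and has a link as above. Define the integers
\[
y:=\frac{cN}u,\qquad y':=\frac{c(N+j)}v,\qquad b:=\frac{u\Theta-t\ell'}{cj},\qquad b':=\frac{v\Theta+t\ell}{cj}.
\]
Then the four integers
\[
n_1:=by,\qquad n_2:=b(y+\ell),\qquad n_3:=b'(y'-\ell'),\qquad n_4:=b'y'
\]
lie in $I$, and
\[
\frac{n_2}{n_1}\cdot\frac{n_4}{n_3}=\frac{N+j}N.
\]
\end{lemma}

\begin{proof}
Put
\[
\xi:=\frac{u\ell}c=j-\frac{v\ell'}c,\qquad
\theta_1:=\frac{bc}u=\frac\Theta j-\frac{t\ell'}{ju},\qquad
\theta_2:=\frac{b'c}v=\frac\Theta j+\frac{t\ell}{jv}.
\]
Then $0<\xi<j$, and
\[
n_1=N\theta_1,\qquad n_2=(N+\xi)\theta_1,\qquad n_3=(N+\xi)\theta_2,\qquad n_4=(N+j)\theta_2.
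\]
By resonance and \eqref{link3}, both $\theta_i$ are within $2\eta$ of $x/N$. So for $0\leq s\leq j$ we obtain from \eqref{params} that
\[
|(N+s)\theta_i-x|\leq\frac{sx}N+2\eta(N+s)\leq\frac{Jx}X+8\eta X<h.
\]
Thus all the $n_i$ lie in $I$. In particular they are non-zero, and the identity follows from the four formulae above.
\end{proof}

\begin{example}
Ignoring the size conditions, take $N=9$, $j=1$, $\Theta=3$ and $(u,v,t,\ell,\ell',c)=(3,5,1,1,1,8)$. The identity reads $\frac{25}{24}\cdot\frac{32}{30}=\frac{10}9$.
\end{example}

Our second reduction is to the existence of links.

\begin{proposition}\label{links}
Uniformly for $1\leq j\leq J$, there are only $o(X/J^2)$ integers $N\in[X,3X]$ for which $(N,j)$ has no link.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{res} assuming Proposition \ref{links}]
In total, $o(X/J)$ pairs $(N,j)$ have no link. For every other resonant pair, choose a link. By Lemma \ref{identity} we have $N\sim N+j$, unless one of the $n_i$ lies outside $\mathcal A$.

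A given integer $n\in I$ occurs as one of the $n_i$ for at most $x^{o(1)}$ pairs $(N,j)$. Indeed, the entries of a link are at most $U^2$, so there are $x^{o(1)}$ choices for $i$, $j$ and the link. The relevant one of $y$, $y+\ell$, $y'-\ell'$, $y'$ divides $n$, so by the divisor bound it has $x^{o(1)}$ possible values. These choices determine $N$. The number of pairs lost is thus at most $x^{1/2-\eps+o(1)}=o(X/J)$.
\end{proof}

\section{A second moment computation}\label{moment-sec}

We will construct links by taking $u$ and $v$ to be any large prime factors of $N$ and $N+j$, and treating $\Theta$ as a random integer. For a single $t$, the expected number of links turns out to be about $\eta/t$, which is small. The sum over $t$ diverges logarithmically, and this is the source of the saving in Theorem \ref{main}.

Put
\[
V:=\exp(L^{2/3}),\qquad T:=V^{1/4},\qquad z:=L^3.
\]
Throughout this section, $u$ and $v$ are distinct primes in $(V,U]$, $1\leq j\leq J$, and $r$ is a residue class modulo $j$. Let $\mathcal T$ be the set of triples $\tau=(t,\ell,\ell')$ of positive integers with the following properties.
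\begin{itemize}
\item[(i)] We have $t\leq T$ and $(t,j)=1$.
\item[(ii)] We have $\eta jv/2<t\ell\leq\eta jv$ and $\eta ju/2<t\ell'\leq\eta ju$.
\item[(iii)] We have $t\ell\equiv-vr$ and $t\ell'\equiv ur\pmod j$.
\item[(iv)] The number $c=c(\tau):=(u\ell+v\ell')/j$ is coprime to $t\ell$ and has no prime factor $p\leq z$.
\end{itemize}
By (i) and (iii), $c$ is an integer, and by (ii),
\begin{equation}\label{csize}
\frac{\eta uv}t<c\leq\frac{2\eta uv}t.
\end{equation}
It is coprime to $j$, since $j\leq z$. It is coprime to $uv$, since $0<\ell<v$ and $0<\ell'<u$.

For an integer $\Theta\equiv r\pmod j$, let $E_\tau$ be the condition that $c\mid u\Theta-t\ell'$. This places $\Theta$ in one residue class modulo $c$. From the identity
\[
u(v\Theta+t\ell)-v(u\Theta-t\ell')=tcj
\]
we see that $E_\tau$ also implies $c\mid v\Theta+t\ell$. By (iii), both $u\Theta-t\ell'$ and $v\Theta+t\ell$ are divisible by $j$. Therefore
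\begin{equation}\label{implies}
E_\tau\quad\Longrightarrow\quad cj\mid u\Theta-t\ell'\ \text{ and }\ cj\mid v\Theta+t\ell.
\end{equation}
Let $Z(\Theta)$ be the number of $\tau\in\mathcal T$ for which $E_\tau$ holds. This is a periodic function on the integers $\Theta\equiv r\pmod j$. Writing $\E$ for the average over a period, we have
\[
\E Z=M:=\sum_{\tau\in\mathcal T}\frac1{c(\tau)}.
\]

\begin{lemma}[First moment]\label{first}
We have $M\gg\eta L^{2/3}/(\log L)^2$. In particular, $M\to\infty$.
\end{lemma}

\begin{proof}
Fix $t$ satisfying (i). For large $x$, both $\eta u/t$ and $\eta v/t$ exceed $V^{1/2}$. The number of $\ell$ allowed by (ii) and (iii) thus lies between $\eta v/(3t)$ and $\eta v/t$. Fix such an $\ell$. As $\ell'$ runs over the values allowed by (ii) and (iii), $c$ runs over $S\geq\eta u/(3t)$ consecutive terms of an arithmetic progression with common difference $v$.

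Since $v>z$, Lemma \ref{sieve} shows that $\gg S/\log z$ of these terms have no prime factor $p\leq z$. The integer $t\ell<v$ has at most $L$ prime factors, none equal to $v$. Those exceeding $z$ divide at most $L(S/z+1)=o(S/\log z)$ of the terms. So (iv) holds for $\gg S/\log z$ values of $\ell'$. By \eqref{csize},
\[
M\gg\sum_{\substack{t\leq T\\(t,j)=1}}\frac{\eta v}t\cdot\frac{\eta u}{t\log z}\cdot\frac t{\eta uv}
=\frac\eta{\log z}\sum_{\substack{t\leq T\\(t,j)=1}}\frac1t
\geq\frac\eta{\log z}\cdot\frac{\varphi(j)}j\log T.
\]
As $j\leq z$, we have $\varphi(j)/j\gg1/\log z$, and the bound follows. Finally $\eta\asymp L^{-4\kappa}/\log L$ with $4\kappa<1/3$, so $M\to\infty$.
\end{proof}

\begin{lemma}[Variance]\label{second}
We have $\E(Z-M)^2\ll M$.
\end{lemma}

\begin{proof}
Consider $\tau=(t,\ell,\ell')$ and $\tau_1=(t_1,\ell_1,\ell_1')$ in $\mathcal T$. Write $c=c(\tau)$, $c_1=c(\tau_1)$ and $g=(c,c_1)$. If $g=1$, then $E_\tau$ and $E_{\tau_1}$ are independent. In general they hold together with probability $0$ or $g/(cc_1)$. In the latter case, \eqref{implies} gives
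\begin{equation}\label{compat}
t\ell\equiv t_1\ell_1\pmod g,\qquad t\ell'\equiv t_1\ell_1'\pmod g.
\end{equation}
So the variance is at most the sum of $g/(cc_1)$ over the pairs $(\tau,\tau_1)$ with $g>1$ that satisfy \eqref{compat}.

Suppose first that both congruences in \eqref{compat} are equalities. Then $tc=t_1c_1$. By (iv), $c$ is coprime to $t\ell=t_1\ell_1$, so $c\mid c_1$. In the same way $c_1\mid c$. It follows that $\tau=\tau_1$, and these pairs contribute at most $M$.

For the other pairs, \eqref{compat} and (ii) force $g\leq w:=\max(u,v)$. Fix $\tau$, a divisor $g$ of $c$ with $1<g\leq w$, and $t_1$. By (i) and (iv) we may assume that $t_1$ is coprime to $gj$. Also $(g,j)=1$. Hence (iii) and \eqref{compat} determine both $\ell_1$ and $\ell_1'$ modulo $gj$. By (ii) and \eqref{csize}, the sum of $g/c_1$ over $\ell_1,\ell_1'$ is at most
\[
\Big(\frac{\eta v}{t_1g}+1\Big)\Big(\frac{\eta u}{t_1g}+1\Big)\frac{gt_1}{\eta uv}
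=\frac\eta{t_1g}+\frac1u+\frac1v+\frac{gt_1}{\eta uv}
\leq\frac1{t_1g}+\frac{3T}{\eta V}.
\]
Summing over $t_1\leq T$, then $g$, then $\tau$, we conclude that
\begin{equation}\label{var}
\E(Z-M)^2\leq M+L\sum_{\tau\in\mathcal T}\frac1c\sum_{\substack{g\mid c\\g>1}}\frac1g
+\frac{3T^2}{\eta V}\sum_{\tau\in\mathcal T}\frac1c\sum_{\substack{g\mid c\\g\leq w}}1.
\end{equation}

Each $c\leq U^2$ has at most $L$ prime factors, all exceeding $z$. Thus
\[
\sum_{\substack{g\mid c\\g>1}}\frac1g\leq\Big(1-\frac1z\Big)^{-L}-1\ll\frac Lz=L^{-2},
\]
and the second term on the right of \eqref{var} is $O(M/L)$.

For the third term, suppose that $w=u$. Fix $t$ and $\ell$. Then $c$ lies among at most $u$ consecutive terms of a progression with common difference $v$. Only $g$ coprime to $v$ can divide $c$, and each such $g\leq u$ divides at most $2u/g$ of these terms. So there are $O(uL)$ pairs $(\ell',g)$. There are at most $\eta v/t$ values of $\ell$, and \eqref{csize} gives
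\[
\sum_{\tau\in\mathcal T}\frac1c\sum_{\substack{g\mid c\\g\leq w}}1
\ll\sum_{t\leq T}\frac{\eta v}t\cdot uL\cdot\frac t{\eta uv}\leq TL.
\]
If $w=v$, we get the same bound by fixing $t$ and $\ell'$ instead. The third term in \eqref{var} is therefore $O(L\eta^{-1}V^{-1/4})=o(1)$, and the lemma follows.
\end{proof}

\section{Completion of the proof}\label{end-sec}

We can now prove Proposition \ref{links}. Fix $1\leq j\leq J$. By Lemma \ref{sieve} and Mertens' theorem, the number of $N\in[X,3X]$ for which $N$ or $N+j$ has no prime factor in $(V,U]$ is
\begin{equation}\label{loss1}
\ll X\frac{\log V}{\log U}=XL^{-1/3}\log L.
\end{equation}
For any other $N$ there are primes $u,v\in(V,U]$ with $u\mid N$ and $v\mid N+j$. They are distinct, because $j<V$.

Fix distinct primes $u,v\in(V,U]$ and a class $r$ modulo $j$, and define $\mathcal T$, $Z$ and $M$ as in Section \ref{moment-sec}. Let $\mathcal N$ be the set of integers $N\in[X,3X]$ with
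\[
u\mid N,\qquad v\mid N+j,\qquad\Theta_j(N)\equiv r\pmod j.
\]
If $N\in\mathcal N$ and $Z(\Theta_j(N))>0$, then $(N,j)$ has a link, by (ii) and \eqref{implies}.

The two divisibility conditions place $N$ in one residue class modulo $uv$. Moreover, $\Theta_j(N)\equiv s\pmod Q$ holds exactly when $jx/(QN)\bmod1$ lies in a certain arc of length $1/Q$. So Lemma \ref{equi} shows that, whenever $j\mid Q$, $Q\leq U^5$ and $s\equiv r\pmod j$,
\[
\#\{N\in\mathcal N:\Theta_j(N)\equiv s\ (\mathrm{mod}\ Q)\}=\frac{2X}{uvQ}+O(x^{2/5}).
\]
Now expand $(Z-M)^2$, as a function on the integers congruent to $r$ modulo $j$. It is a linear combination of indicator functions of residue classes with moduli of the form $j$, $jc$ or $j[c,c_1]$, all at most $U^5$. The absolute values of the coefficients sum to at most $(|\mathcal T|+M)^2=x^{o(1)}$. Hence
\[
\sum_{N\in\mathcal N}\big(Z(\Theta_j(N))-M\big)^2=\frac{2X}{uvj}\,\E(Z-M)^2+O(x^{2/5+o(1)}).
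\]
By Lemmas \ref{first} and \ref{second}, the number of $N\in\mathcal N$ with $Z(\Theta_j(N))=0$ is
\[
\ll\frac X{uvjM}+x^{2/5+o(1)}\ll\frac X{uvj}\cdot\frac{(\log L)^2}{\eta L^{2/3}}.
\]
We sum over $r$, and then over $u$ and $v$ using $\sum_{V<p\leq U}1/p\ll\log L$. Together with \eqref{loss1}, this bounds the number of $N\in[X,3X]$ for which $(N,j)$ has no link by
\[
\ll XL^{-1/3}\log L+XL^{4\kappa-2/3}(\log L)^5.
\]
Since $J^2\ll L^{4\kappa}(\log L)^2$ and $\kappa<1/12$, both terms are $o(X/J^2)$. This proves Proposition \ref{links}, and with it Proposition \ref{res}, Theorem \ref{conn} and Theorem \ref{main}.

\section{An equidistribution estimate}\label{equi-sec}

\begin{proof}[Proof of Lemma \ref{equi}]
Write $N=a+dn$, so that $n$ runs over $R=2X/d+O(1)=x^{1/2+o(1)}$ consecutive integers. On the corresponding real interval, the function $F(n):=\alpha x/(a+dn)$ satisfies
\[
F''(n)\asymp\Lambda:=\frac{\alpha xd^2}{X^3}=x^{-1/2+o(1)}.
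\]
For $k\geq1$, van der Corput's second derivative test \cite[Theorem 2.2]{gk} gives
\[
S_k:=\sum_ne^{2\pi ikF(n)}\ll R(k\Lambda)^{1/2}+(k\Lambda)^{-1/2}\ll k^{1/2}x^{1/4+o(1)}.
\]
By the Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{mont}, the number of $n$ with $F(n)\bmod1\in\mathcal I$ differs from $R|\mathcal I|$ by
\[
\ll\frac R{x^{1/6}}+\sum_{k\leq x^{1/6}}\frac{|S_k|}k\ll x^{1/3+o(1)}.\qedhere
\]
\end{proof}

\end{document}
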